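\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Linearized Stability for Quasilinear Population Equations]{The Principle of Linearized Stability for\\ Quasilinear Structured Population Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Size-structured populations, linearized stability, quasilinear transport equations, evolution operators, measure solutions.}

\begin{abstract}
We study structured population equations in which the individual growth rate depends on the population. Their solution operators are in general not differentiable, and the principle of linearized stability has been available only for special models. For one structure variable and positive growth rates we prove its stability and instability parts in $L_1$, allowing non-separable growth, measurable birth and death rates, fragmentation, and coagulation. For several structure variables and growth of arbitrary sign we prove it for measure solutions under a contraction condition along lineages. An example shows that this condition cannot be omitted.
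\end{abstract}

\maketitle

\section{Introduction}

How fast an organism grows, when it matures, and how many offspring it has depend on its size and on the food it finds. The food supply is in turn depleted by the population. Physiologically structured population models describe this feedback; see \cite{MD,dRP} for the biological background. Their equilibria are routinely classified as stable or unstable by means of a characteristic equation obtained from a formal linearization. This article is concerned with the justification of that procedure.

The prototype couples the concentrations $v(t)\in\R^m$ of some resources with the density $u(t,y)$ of individuals of size $y\in Y:=(0,\ell)$, where $0<\ell\le\infty$. It reads
\begin{align}
v'&=h(I)-\int_Y\chi(y,I)\,u(t,y)\,\rd y\,,\label{p1}\\
\partial_tu+\partial_y\big(g(y,I)u\big)&=-\mu(y,I)\,u\,,\label{p2}
\end{align}
with the birth law and the environment
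\begin{equation}\label{p3}
g(0,I)\,u(t,0)=\int_Y\beta(y,I)\,u(t,y)\,\rd y\,,\qquad I(t)=\Big(v(t),\int_Y\psi(y)u(t,y)\,\rd y\Big)\,.
\end{equation}
Here $h$ describes the renewal of the resources and $\psi$ is a vector of weights. An individual consumes, grows, dies, and reproduces at the rates $\chi$, $g$, $\mu$, and $\beta$, respectively. In models for cells or polymers the right-hand side of \eqref{p2} also contains splitting and joining terms. The problem is quasilinear because $g$ depends on $I$.

If $g$ is independent of $I$, as for age structure, the principle of linearized stability is classical \cite{GM,Webb}. If $g(y,I)=g_1(y)g_2(I)$, a change of time leads back to that case \cite{GH}. For general $g$, well-posedness was established in \cite{CS,DGHKMT,GLM}, and the formal linearization has been analyzed in many papers, for instance \cite{dRMEL,FH}. The usual proof of the principle, however, breaks down. A narrow cohort of mass $\ve$ alters the growth rate by an amount of order $\ve$ and may thus be displaced by more than its width, so the solution operators are not Fr\'echet differentiable in $L_1$. The established way around this is to pass to delay equations for the histories of the birth rate and of the environment. For these the principle is known when the right-hand side is continuously differentiable \cite{DGG,DG}; see also \cite{DGMNR}. Differentiability then has to be verified for each model, and the conclusion has to be transferred to the density. Barril, Calsina, Diekmann, and Farkas \cite{BCDF} carried out both steps for a consumer-resource model of the form \eqref{p1}-\eqref{p3} with smooth rates, positive growth, and restrictions at large sizes. This is the closest earlier result that we know of. They treated a hierarchical model by delay equations in \cite{BCDF2}. To our knowledge, the principle has remained open for general quasilinear equations of this type.

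We prove it in two settings, working directly with the transport equation. The first covers densities with a positive growth rate. There, exponential stability of the linearization implies nonlinear exponential stability with no further dissipativity assumption. Birth and death rates may be discontinuous, the environment may be infinite-dimensional, and splitting and joining are allowed. The second setting covers measures on a $d$-dimensional state space, growth that stops or reverses, singular equilibria, and offspring that inherit their state, as in cell division.

The method adapts the idea by which Leis and Walker \cite{LW} construct classical solutions to a prion equation with polymer joining. Their transport evolution operator depends Lipschitz continuously on the velocity only after the loss of one derivative. Their nonlinear term preserves the stronger of two spaces, with a bound in which one factor is measured in the weaker space. They therefore run the fixed point argument once in each space. We do the same with the perturbation argument. In a weak sense the linearization is accurate on bounded time intervals. The strong norm is then recovered, because the feedback only involves weakly measured quantities. This last step (Lemma~\ref{L:seq}) is a variant of a known mechanism. It appears in the work of Keller and Liverani \cite{KL} on transfer operators, of Castorrini, Galatolo, and Tanzi \cite{CGT} on mean-field coupled maps, and of Guo and Strauss \cite{GS} on kinetic instabilities. For state-dependent delay equations, a similar lack of differentiability was overcome in \cite{CH}.

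\section{Main Results}

For a strongly continuous semigroup $S$ on a Banach space we put
$$
\omega_0:=\lim_{t\to\infty}\frac1t\log\|S(t)\|\,,\qquad \omega_\ess:=\lim_{t\to\infty}\frac1t\log\|S(t)\|_\ess\,,
$$
where $\|\cdot\|_\ess$ is the distance to the compact operators. Spectral notions refer to complexifications. We use the following facts from \cite[Section~IV.2]{EN}. The spectral radius of $S(\tau)$ is $e^{\omega_0\tau}$. If $\omega>\omega_\ess$, then the spectrum of $S(\tau)$ outside the circle of radius $e^{\omega\tau}$ is a finite set whose spectral projection has finite rank, and the generator has only finitely many eigenvalues with real part at least $\omega$. Moreover,
\begin{equation}\label{omega}
\omega_0=\max\big\{\omega_\ess\,,\ \sup\{\re\lambda\,;\ \lambda\text{ is an eigenvalue of the generator}\}\big\}\,.
\end{equation}

\subsection{Densities with Positive Growth Rates}

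Let $X:=\R^m\times L_1(Y)$ and $Z:=X\times\R$ carry the sum norms, where $m\ge0$, and let $O\subset X$ be open. Given continuous maps $g:O\to BC(\overline Y)$ and $(H,f,b):O\to Z$, we consider for $z=(v,u)$ the problem
\begin{equation}\label{P}
v'=H(z)\,,\qquad \partial_tu+\partial_y\big(g[z]u\big)=f(z)\,,\qquad \big(g[z]u\big)\big|_{y=0}=b(z)\,.
\end{equation}

\begin{definition}\label{D1}
A solution to \eqref{P} on an interval $J$ is a function $z\in C(J,O)$ such that $g[z(t)]$ is Lipschitz continuous in $y$, uniformly for $t$ in compact subsets of $J$, $v'=H(z)$, and
$$
\frac{\rd}{\rd t}\int_Y\varphi u\,\rd y=\int_Y\big(\varphi' g[z]u+\varphi f(z)\big)\,\rd y+\varphi(0)\,b(z)\,,\qquad \varphi\in C_c^1([0,\ell))\,.
$$
\end{definition}

Let $z_*=(v_*,u_*)$ be an equilibrium, that is, a constant solution, with
\begin{equation}\label{H1}
g_*:=g[z_*]\ge g_0>0\,.
\end{equation}
Since $\partial_y(g_*u_*)=f(z_*)$, we have $u_*\in W_1^1(Y)$. The deviation $x=(p,w):=z-z_*$ satisfies
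\begin{equation}\label{dev}
p'=N_0(x)\,,\qquad \partial_tw+\partial_y\big(g[z]w\big)=N_1(x)\,,\qquad \big(g[z]w\big)\big|_{y=0}=N_2(x)\,,
\end{equation}
where $N=(N_0,N_1,N_2)$ vanishes at $x=0$ and is given by
$$
N(x):=\Big(H(z)\,,\ f(z)-\partial_y\big(g[z]u_*\big)\,,\ b(z)-g[z](0)\,u_*(0)\Big)\,.
$$
We assume that
\begin{equation}\label{H2}
N:O-z_*\to Z\ \text{ is well-defined, continuous, and Fr\'echet differentiable at }0\,.
\end{equation}
Note that $\partial_y$ acts here on the fixed density $u_*$ and not on the factor $w$ in \eqref{dev}.

A bounded, strongly measurable function $k$ from $Y$ into a Banach space is called \emph{admissible} if its extension by zero satisfies
$$
\lim_{\ve\to0}\ \sup_{y\in\R}\int_y^{y+1}\|k(y'+\ve)-k(y')\|\,\rd y'=0\,.
$$
This is automatic if $\ell<\infty$. If $\ell=\infty$, it suffices that $k$ be uniformly continuous on some half-line. We require $N'(0)$ to consist of a multiplication operator and an integral operator:
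\begin{equation}\label{H3}
N'(0)x=-(0,\mu w,0)+Kx\,,\qquad Kx=K_0p+\int_Yk(y)\,w(y)\,\rd y\,,
\end{equation}
with $K_0\in\mathcal L(\R^m,Z)$ and admissible functions $\mu:Y\to\R$ and $k:Y\to Z$. No sign conditions are imposed.

The formal linearization is \eqref{dev} with $g[z]$ replaced by $g_*$ and $N$ by $N'(0)$. It defines a strongly continuous semigroup $S$ on $X$. By an \emph{eigenvalue} we mean an eigenvalue of its generator, that is, a number $\lambda$ for which the linearization has a solution $e^{\lambda t}x$ with $x\ne0$.

\begin{theorem}\label{T1}
Suppose \eqref{H1}, \eqref{H2}, and \eqref{H3}.
\begin{itemize}
\item[\rm(a)] If $\omega_0<-\alpha<0$, then there are $\delta,M>0$ such that every solution with $\|z(0)-z_*\|\le\delta$ satisfies
$$
\|z(t)-z_*\|\le Me^{-\alpha t}\,\|z(0)-z_*\|
$$
for all $t\ge0$ in its interval of existence.
\item[\rm(b)] If $\omega_0>\max\{0,\omega_\ess\}$, then $z_*$ is unstable. More precisely, there are $\delta>0$ and a non-negative $\hat x\in\R^m\times C_c^\infty(Y)$ such that no global solution with $z(0)=z_*+\ve\hat x$, $\ve>0$, remains in the ball of radius $\delta$ around $z_*$.
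\item[\rm(c)] Let, in addition, $(H,f,b):O\to Z$ and $g:O\to BC^1(\overline Y)$ be Lipschitz continuous, and let $\{\partial_yg[z]\,;\,z\in O\}$ be equicontinuous on compact subsets of $\overline Y$. Then there is a ball around $z_*$ in which every initial value gives rise to a solution, and every solution can be continued as long as it stays in this ball. In particular, for small $\delta$ the maximal solutions in {\rm(a)} are global and those in {\rm(b)} leave the ball of radius $\delta$.
\end{itemize}
\end{theorem}

Uniqueness of solutions is neither needed nor asserted. In the situations most common in applications, the eigenvalues alone decide.

\begin{corollary}\label{C1}
Suppose \eqref{H1}, \eqref{H2}, and \eqref{H3}. If $\ell=\infty$, suppose also that $K$ is compact and that $\mu\ge\mu_0>0$ on some half-line. If all eigenvalues have negative real part, then the conclusion of Theorem~\ref{T1}\,{\rm(a)} holds for some $\alpha>0$. If some eigenvalue has positive real part, then the conclusion of Theorem~\ref{T1}\,{\rm(b)} holds.
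\end{corollary}

Three classes of models illustrate the assumptions.

(i) In \eqref{p1}-\eqref{p3} let $h\in C^1$ and $\psi\in L_\infty$. Let $\chi,\mu,\beta$ be $C^1$-functions of $I$ with values in $L_\infty(Y)$, and let $g$ be a $C^1$-function of $I$ with values in $BC^1(\overline Y)$. If $\ell=\infty$, let $\psi$ and the equilibrium rates be uniformly continuous for large $y$. Then \eqref{H2}, \eqref{H3}, and the assumptions of (c) hold near $z_*$, and $K$ has finite rank. Fertility and mortality may thus jump at a maturation size.

(ii) In hierarchical models, $g,\mu,\beta$ are $C^2$-functions of $y$ and of $E[u](y):=\int_y^\ell\psi u\,\rd y'$, say with $\ell<\infty$ and $\psi\in L_\infty$. Then
$$
\partial_y\big(g[z]u_*\big)=(g_y-g_E\psi u)u_*+g\,\partial_yu_*
$$
is differentiable with respect to $u\in L_1(Y)$. Its derivative is a bounded multiplication operator plus $w\mapsto\theta E[w]$ with some $\theta\in L_1(Y)$, and the same is true of the mortality term. Hence \eqref{H2} and \eqref{H3} hold, and parts (a) and (b) apply to all solutions whose density is bounded locally in time. We make no existence statement in this case.

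(iii) Consider the prion equation with polymer joining with the bounded rates of \cite[Theorem~2.1]{LW}. Assume that the polymerization rate is $C^1$ up to the boundary, that the degradation and splitting rates are uniformly continuous, and that the splitting kernel is self-similar. For the unknown $yu$, and after a shift in $y$, it has the form \eqref{P} with smooth $g,H,f,b$. The kernels of the linearized splitting and joining terms are built from dilations and translations of integrable functions, so they are uniformly continuous with values in $L_1$. All parts of Theorem~\ref{T1} therefore apply to each non-negative equilibrium with a positive number of monomers, although $K$ need not be compact.

Theorem~\ref{T1} is proved in Section~\ref{Sec3}. The error $x(t)-S(t)x(0)$ is in general not $o(\|x(0)\|)$. We show that its image under $K$ is, after integration in time, and that this suffices.

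\subsection{Measures with Arbitrary Growth Rates}

Condition \eqref{H1} excludes the von Bertalanffy law $g=r(y_\infty(v)-y)$. For this law and a constant mortality $\mu$, the equilibrium density behaves like $(y_\infty-y)^{\mu/r-1}$, so the linearization need not even act on $L_1$. We therefore turn to measures and admit several structure variables at the same time.

Let $\Omega\subset\R^d$ be compact and convex with non-empty interior. Let $\mathcal M^+$ be the set of finite non-negative measures on $\Omega$, and let $(\Theta,\rd\vartheta)$ be a finite measure space. The state is $z=(v,u)\in\R^m\times\mathcal M^+$, and the environment is $I=(v,\int\psi\,\rd u)\in\R^\nu$. An individual in state $y$ moves with velocity $g(y,I)$ and disappears at rate $\mu(y,I)$. It produces offspring in the state $R(y,I,\vartheta)\in\Omega$ at rate $\beta(y,I,\vartheta)\,\rd\vartheta$, where $\beta\ge0$. We assume that
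\begin{equation}\label{H4}
\begin{split}
&\psi,h,\chi,g,\mu,\beta,R\text{ are measurable in }\vartheta\text{ and of class $C^2$ in }(y,I)\in\Omega\times\R^\nu,\\
&\text{uniformly bounded together with their first and second derivatives},\\
&\text{and }g(y,I)\text{ lies in the tangent cone of }\Omega\text{ at }y\,.
\end{split}
\end{equation}
The last condition keeps individuals in $\Omega$. Since stability is a local property, boundedness in $I$ can always be arranged by a cut-off. Put
$$
A(I)\varphi:=g(\cdot,I)\cdot\nabla\varphi-\mu(\cdot,I)\varphi+\int_\Theta\beta(\cdot,I,\vartheta)\,\varphi\big(R(\cdot,I,\vartheta)\big)\,\rd\vartheta\,.
$$
Test functions $\Phi=(a,\varphi)$ are taken from $E_j:=\R^m\times C^j(\Omega)$. The norm $\|\Phi\|_j$ is the maximum of $|a|$ and of the sup-norms of the derivatives of $\varphi$ of order at most $j$. We write $\langle\Phi,z\rangle:=a\cdot v+\int\varphi\,\rd u$ and denote the dual norm by $\|\cdot\|_{-j}$. Thus $\|\cdot\|_{-1}$ is the flat norm, as used in \cite{GLM}, and $I_i=\langle\Psi_i,z\rangle$ with fixed $\Psi_1,\dots,\Psi_\nu\in E_2$. A \emph{solution} is a weakly continuous curve $z$ in $\R^m\times\mathcal M^+$ with
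\begin{equation}\label{M}
\frac{\rd}{\rd t}\langle\Phi,z\rangle=\mathcal F(\Phi,I,u):=a\cdot h(I)+\int_\Omega\big(A(I)\varphi-a\cdot\chi(\cdot,I)\big)\,\rd u\,,\qquad\Phi\in E_1\,.
\end{equation}
A birth law as in \eqref{p3} corresponds to a constant $R$.

Let $z_*=(v_*,u_*)$ be any equilibrium and $I_*$ its environment. The adjoint of the formal linearization is
\begin{equation}\label{calA}
\begin{split}
\mathcal A\Phi&:=\big(0,A(I_*)\varphi\big)+\mathcal B\Phi\,,\\
\mathcal B\Phi&:=-\big(0,a\cdot\chi(\cdot,I_*)\big)+\sum_{i=1}^\nu\partial_{I_i}\mathcal F(\Phi,I_*,u_*)\,\Psi_i\,.
\end{split}
\end{equation}
We call $\lambda$ an \emph{eigenvalue} if $\mathcal A\Phi=\lambda\Phi$ for some non-zero complex $\Phi\in E_1$.

One more quantity is needed. A \emph{lineage} on $[s,t]$ is a tuple $\mathfrak l=(s_1,\vartheta_1,\dots,s_n,\vartheta_n)$ with $n\ge0$, $s<s_1<\dots<s_n<t$, and $\vartheta_i\in\Theta$. The symbol $\int\rd\mathfrak l$ means integration over all $s_i,\vartheta_i$ and summation over $n$, the empty lineage having mass one. Given a continuous function $I$ and $y\in\Omega$, let $\eta$ be the path that starts at $\eta(s)=y$, solves $\eta'=g(\eta,I)$ between the times $s_i$, and jumps at time $s_i$ to $R(\eta(s_i-),I(s_i),\vartheta_i)$. Its weight is
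$$
\pi:=\exp\Big(-\int_s^t\mu\big(\eta(r),I(r)\big)\,\rd r\Big)\prod_{i=1}^n\beta\big(\eta(s_i-),I(s_i),\vartheta_i\big)\,.
$$
We write $\eta_*,\pi_*$ when $I\equiv I_*$ and set, with $s=0$,
$$
\Lambda(t):=\sup_{y\in\Omega}\int\pi_*\,\|D_y\eta_*(t)\|\,\rd\mathfrak l\,,\qquad \sigma:=\lim_{t\to\infty}\frac1t\log\Lambda(t)\,.
$$
The limit exists since the chain rule makes $\Lambda$ submultiplicative. The condition $\sigma<0$ says that the state of an ancestor is forgotten at an exponential rate. It can be checked by means of the bound
\begin{equation}\label{sigma}
\sigma\le\max_{y\in\Omega}\Big\{\max_{|e|=1}e\cdot(D_yg)e-\mu+\int_\Theta\beta\,\|D_yR\|\,\rd\vartheta\Big\}\Big|_{I=I_*}\,.
\end{equation}
For von Bertalanffy growth with a fixed birth size this gives $\sigma\le-r-\min\mu$. For $d=1$ and division into equal halves it gives $\sigma<0$ whenever the death rate exceeds $\partial_yg$, whatever the division rate.

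\begin{theorem}\label{T2}
Suppose \eqref{H4}. Then \eqref{M} has a unique global solution for each initial value in $\R^m\times\mathcal M^+$, and every equilibrium $z_*$ has the following properties.
\begin{itemize}
\item[\rm(a)] If $\sigma<0$ and all eigenvalues have negative real part, then there are $\alpha,\delta,M>0$ such that $\|z(0)-z_*\|_{-1}\le\delta$ implies
$$
\|z(t)-z_*\|_{-1}\le Me^{-\alpha t}\,\|z(0)-z_*\|_{-1}\,,\qquad t\ge0\,.
$$
\item[\rm(b)] If some eigenvalue satisfies $\re\lambda>\max\{0,\sigma\}$, then there are $\delta>0$ and initial values arbitrarily close to $z_*$ in total variation such that $\sup_{t\ge0}\|z(t)-z_*\|_{-1}>\delta$.
\end{itemize}
\end{theorem}

For size-structured models with one birth size we recover stability in total variation, and hence in $L_1$ for densities, even if the equilibrium density is unbounded.

\begin{corollary}\label{C2}
In the situation of Theorem~\ref{T2}\,{\rm(a)} let $d=1$, $R\equiv y_b$, $g(y_b,I_*)\neq0$, and $\min\mu(\cdot,I_*)>0$. Then $z_*$ is asymptotically stable with respect to the total variation norm.
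\end{corollary}

In view of Corollary~\ref{C1} one might expect that a positive mortality can replace the condition $\sigma<0$. This is false.

\begin{proposition}\label{P1}
There are a model satisfying \eqref{H4} with $d=1$, $\mu\equiv1$, and constant $R$, and an equilibrium of it which is unstable in the sense of Theorem~\ref{T2}\,{\rm(b)}, although all eigenvalues satisfy $\re\lambda\le-1$.
\end{proposition}

These three statements are proved in Section~\ref{Sec4}. There the linearization is justified in the norm $\|\cdot\|_{-2}$, and the norm $\|\cdot\|_{-1}$ is recovered afterwards. That measure solutions become differentiable with respect to the velocity in a norm weaker than the flat one was shown in \cite{GHLS}.

\section{Proof of Theorem~\ref{T1}}\label{Sec3}

In this section \eqref{H1}, \eqref{H2}, and \eqref{H3} are in force. By $o(\|x_0\|)$ we denote a quantity of size at most $\epsilon(\|x_0\|)\|x_0\|$, where $\epsilon(r)\to0$ as $r\to0$. The function $\epsilon$ may depend on the time horizon, but not on the particular sequence or solution.

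\subsection{Preliminaries}

The following lemma serves for both theorems.

\begin{lemma}\label{L:seq}
Let $S$ be a bounded operator on a Banach space, with spectral radius $r(S)$. Let $\mathcal O$ be a set of finite or infinite sequences $(x_0,x_1,\dots)$ in this space which contains all tails of its members. Suppose there are $q,c>0$ such that, for each $n\ge0$ and all sequences in $\mathcal O$ for which $x_{n+1}$ is defined,
\begin{equation}\label{LY}
\|x_{n+1}\|\le q\|x_n\|+c\|S^nx_0\|+o(\|x_0\|)\,.
\end{equation}
\begin{itemize}
\item[\rm(a)] If $\max\{q,r(S)\}<\rho<1$, then there are $\delta,M>0$ such that $\|x_0\|\le\delta$ implies $\|x_n\|\le M\rho^n\|x_0\|$ for all $n$.
\item[\rm(b)] Let $\max\{1,q\}<\rho<r(S)$, and let $S$ have no spectrum on the circle of radius $\rho$. Let $P$ be the spectral projection for the exterior of this circle, and suppose that, for each $n$,
\begin{equation}\label{Pdiff}
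Px_n=S^nPx_0+o(\|x_0\|)\,.
\end{equation}
Then for each $\Gamma>0$ there is $\delta>0$ such that every infinite sequence in $\mathcal O$ with $0<\|x_0\|\le\Gamma\|Px_0\|$ satisfies $\sup_n\|x_n\|>\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Iteration of \eqref{LY} gives, for each fixed $L\ge1$,
\begin{equation}\label{iter}
\|x_L\|\le q^L\|x_0\|+c\sum_{n=0}^{L-1}q^{L-1-n}\|S^nx_0\|+o(\|x_0\|)\,.
\end{equation}

(a) Let $\max\{q,r(S)\}<\rho_1<\rho$. The first two terms in \eqref{iter} add up to at most $c_1L\rho_1^L\|x_0\|$, with $c_1$ independent of $L$. Fix $L$ with $c_1L\rho_1^L\le\rho^L/2$. By \eqref{iter} there are $\delta,M_1>0$ such that $\|x_0\|\le\delta$ implies $\|x_L\|\le\rho^L\|x_0\|$ and $\|x_n\|\le M_1\|x_0\|$ for $n\le L$. Applying this successively to the tails starting at $x_L,x_{2L},\dots$ proves (a).

(b) There are $\rho_2>\rho$ and $c_1>0$ such that
$$
\|S^n(1-P)x\|\le c_1\rho^n\|x\|\,,\qquad \|S^nPx\|\le c_1\rho_2^{\,n-L}\|S^LPx\|\,,\qquad 0\le n\le L\,.
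$$
Since $q<\rho$, summing the geometric series in \eqref{iter} yields
$$
\|x_L\|\le c_2\|S^LPx_0\|+c_2\rho^L\|x_0\|+o(\|x_0\|)
$$
with $c_2$ independent of $L$. We may assume that $\Gamma\ge4c_2$. Fix $L$ with $\Gamma c_1(\rho/\rho_2)^L\le1/2$ and $\rho_2^L\ge4c_1$. If $x_0$ lies in the cone $\{\|x\|\le\Gamma\|Px\|\}$, then $\|x_0\|\le\Gamma c_1\rho_2^{-L}\|S^LPx_0\|$. If also $\|x_0\|\le\delta$ with $\delta$ small, we obtain from the last display and \eqref{Pdiff} that
$$
\|x_L\|\le2c_2\|S^LPx_0\|\,,\qquad \|Px_L\|\ge\tfrac12\|S^LPx_0\|\ge2\|Px_0\|\,.
$$
In particular, $x_L$ lies in the cone again. If $\|x_n\|\le\delta$ held for all $n$, we would get $\|Px_{jL}\|\ge2^j\|Px_0\|\to\infty$, a contradiction.
\end{proof}

We next freeze the growth rate. A \emph{velocity} is a measurable function $\gamma$ on $[0,T]\times\overline Y$ which is Lipschitz continuous in $y$, uniformly in $t$, and satisfies $|\gamma-g_*|\le g_0/2$. If $\ell<\infty$, we extend $\gamma$ and $g_*$ to $y>\ell$ by their values at $\ell$, and all other functions by zero. We fix Borel representatives of $\mu$ and $k$. Let $\xi(t,s,y)$ solve $\partial_t\xi=\gamma(t,\xi)$ with $\xi(s,s,y)=y$, and put
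$$
\pi(t,s,y):=\exp\Big(-\int_s^t\mu\big(\xi(r,s,y)\big)\,\rd r\Big)\,.
$$
For $\gamma=g_*$ we write $\xi_*$ and $\pi_*$. Given $x^0=(p^0,w^0)\in X$ and $F=(F_0,F_1,F_2)\in L_1((0,T),Z)$, the linear problem
\begin{equation}\label{lin}
p'=F_0\,,\quad \partial_tw+\partial_y(\gamma w)+\mu w=F_1\,,\quad (\gamma w)|_{y=0}=F_2\,,\quad x(0)=x^0
\end{equation}
has a unique weak solution $x=\mathcal U_\gamma(x^0,F)\in C([0,T],X)$, given by the method of characteristics:
\begin{equation}\label{char}
\begin{split}
\int_Y\varphi\,w(t)\,\rd y=\ &\int_Y\big(\pi\varphi(\xi)\big)(t,0,y)\,w^0(y)\,\rd y+\int_0^t\big(\pi\varphi(\xi)\big)(t,s,0)\,F_2(s)\,\rd s\\
&+\int_0^t\int_Y\big(\pi\varphi(\xi)\big)(t,s,y)\,F_1(s,y)\,\rd y\,\rd s\,.
\end{split}
\end{equation}
Here $\varphi$ is any bounded, strongly measurable function on $Y$, possibly vector-valued. The right-hand side defines a density because $y\mapsto\xi(t,s,y)$ and $s\mapsto\xi(t,s,0)$ are bi-Lipschitz. From \eqref{char} we read off that
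\begin{equation}\label{bound}
\|\mathcal U_\gamma(x^0,F)(t)\|\le e^{\|\mu\|_\infty t}\Big(\|x^0\|+\int_0^t\|F(s)\|\,\rd s\Big)\,.
\end{equation}
By \eqref{bound} and Picard iteration, the equation $x=\mathcal U_{g_*}(x^0,Kx)$ has a unique solution $x(t)=S(t)x^0$. This is the linearized semigroup.

\subsection{Linearization of the Feedback}

The operator $\mathcal U_\gamma$ is not norm continuous in $\gamma$. Continuity is restored when the solution is tested against an admissible function and integrated in time. No estimate in this subsection involves the Lipschitz constant of $\gamma$.

\begin{lemma}\label{L:obs}
Let $k$ be admissible and $T>0$. As $\|\gamma-g_*\|_\infty\to0$, we have
$$
|\xi-\xi_*|+|\pi-\pi_*|\to0\,,\qquad \int_s^T\big\|\pi k(\xi)-\pi_*k(\xi_*)\big\|(t,s,y)\,\rd t\to0\,,
$$
uniformly for $0\le s\le t\le T$ and $y\in[0,\ell)$.
\end{lemma}

\begin{proof}
Since $g_*$ is Lipschitz continuous, Gronwall's lemma gives $|\xi-\xi_*|\le c(T)\|\gamma-g_*\|_\infty$. The average
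$$
k_\ve(y):=\frac1\ve\int_y^{y+\ve}k(y')\,\rd y'
$$
has Lipschitz constant at most $2\|k\|_\infty/\ve$. By admissibility, $\varrho(\ve):=\sup_y\int_y^{y+1}\|k-k_\ve\|\,\rd y'$ tends to zero with $\ve$. Characteristics move with a speed between $g_0/2$ and $2\|g_*\|_\infty$, so the substitution $y'=\xi(t,s,y)$ yields
\begin{equation}\label{approx}
\int_s^T\big\|(k-k_\ve)\big(\xi(t,s,y)\big)\big\|\,\rd t\le c(T)\,\varrho(\ve)
\end{equation}
for every velocity, including $g_*$. Therefore
$$
\int_s^T\|k(\xi)-k(\xi_*)\|\,\rd t\le c(T)\Big(\varrho(\ve)+\frac{\|k\|_\infty}{\ve}\|\gamma-g_*\|_\infty\Big)\,,
$$
which tends to zero if we take $\ve=\|\gamma-g_*\|_\infty^{1/2}$. The same estimate for $\mu$ shows that $\pi\to\pi_*$ uniformly. Since $k$ and $\pi$ are bounded, the claim follows.
\end{proof}

Fix $r_0>0$ such that $\|x\|\le r_0$ implies $z_*+x\in O$, $\|N(x)\|\le c\|x\|$, and $|g[z_*+x]-g_*|\le g_0/2$. We call a solution $x$ to \eqref{dev} \emph{small} if $\|x(t)\|\le r_0$ throughout. For a small solution on $[0,T]$ with $x(0)=x^0$ we have
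$$
x=\mathcal U_\gamma(x^0,F)\,,\qquad \gamma(t):=g[z_*+x(t)]\,,\qquad F:=N(x)+(0,\mu w,0)\,.
$$
Hence \eqref{bound}, Gronwall's lemma, and \eqref{H3} give
\begin{equation}\label{lip}
\sup_{t\le T}\|x(t)\|\le c(T)\|x^0\|\,,\qquad \sup_{t\le T}\|F(t)-Kx(t)\|=o(\|x^0\|)\,.
\end{equation}
In particular, $\|\gamma-g_*\|_\infty\to0$ as $x^0\to0$. We compare $x$ with
$$
\bar x=(p,\bar w):=\mathcal U_{g_*}(x^0,F)\,,
$$
which has the same data and the same first component, but moves with the equilibrium velocity.

\begin{proposition}\label{P:weak}
Small solutions on $[0,T]$ satisfy
\begin{equation}\label{weak1}
\sup_{t\le T}\|\bar x(t)-S(t)x^0\|+\int_0^T\|F(t)-KS(t)x^0\|\,\rd t=o(\|x^0\|)\,.
\end{equation}
If $\varphi$ is a fixed bounded Lipschitz function on $[0,\infty)$ vanishing for $y\ge\ell$, then also
\begin{equation}\label{weak2}
\sup_{t\le T}\Big|\int_Y\varphi\,\big(w(t)-\bar w(t)\big)\,\rd y\Big|=o(\|x^0\|)\,.
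\end{equation}
\end{proposition}

\begin{proof}
Subtract the formulas \eqref{char} for $w$ and $\bar w$. The data satisfy $\|w^0\|+\int_0^T\|F\|\,\rd t\le c(T)\|x^0\|$ by \eqref{lip}. Thus \eqref{weak2} follows from the first assertion of Lemma~\ref{L:obs}. With $\varphi=k$, Fubini's theorem and the second assertion give
\begin{equation}\label{Kdiff}
\int_0^T\big\|K\big(x(t)-\bar x(t)\big)\big\|\,\rd t=o(\|x^0\|)\,.
\end{equation}
The difference $e:=\bar x-S(\cdot)x^0$ equals $\mathcal U_{g_*}(0,F-KS(\cdot)x^0)$, and
$$
F-KS(\cdot)x^0=(F-Kx)+K(x-\bar x)+Ke\,.
$$
By \eqref{bound}, \eqref{lip}, and \eqref{Kdiff},
$$
\|e(t)\|\le c(T)\int_0^t\|e(s)\|\,\rd s+o(\|x^0\|)\,,\qquad t\le T\,.
$$
Gronwall's lemma bounds the first term in \eqref{weak1}. The preceding identity then bounds the second.
\end{proof}

\subsection{Stability and Instability}

It remains to control the part of a perturbation that is merely transported. Define $U(t)\in\mathcal L(L_1(Y))$ and $C(t)\in\mathcal L(X)$ by
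$$
\mathcal U_{g_*}(x^0,0)(t)=\big(p^0,U(t)w^0\big)\,,\qquad S(t)x^0=\big(p^0,U(t)w^0\big)+C(t)x^0\,.
$$
The next lemma shows that feedback cannot cancel this part. This is why Theorem~\ref{T1} needs no assumption on the sign of $\mu$.

\begin{lemma}\label{L:ess}
Let $T>0$. If $\ell<\infty$ or if $K$ is compact, then $C(T)$ is compact. If $\ell=\infty$, then, whether or not $K$ is compact,
\begin{equation}\label{ess}
\sup_{y\ge0}\pi_*(T,0,y)\le\|S(T)\|_\ess\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $G:=KS(\cdot)x^0$ solves $G=G^0+K\mathcal U_{g_*}(0,G)$, where
$$
G^0(t):=K_0p^0+\int_Y\big(\pi_*k(\xi_*)\big)(t,0,y)\,w^0(y)\,\rd y\,,
$$
and $C(T)x^0=\mathcal U_{g_*}(0,G)(T)$. By \eqref{bound} and Gronwall's lemma,
\begin{equation}\label{CG}
\|C(T)x^0\|\le c(T)\,\|G^0\|_{L_1((0,T),Z)}\,.
\end{equation}
Let $x^0$ range over a bounded set, and suppose that either all $w^0$ are supported in a fixed bounded interval or $K$ is compact. Replacing $k$ by $k_\ve$ changes $G^0$ by at most $c(T)\varrho(\ve)\|x^0\|$ in $L_1((0,T),Z)$, according to \eqref{approx}. For fixed $\ve$ the modified functions are equi-Lipschitz in $t$. Their values lie in a compact subset of $Z$. Indeed, closed convex hulls of compact sets are compact, $k_\ve$ maps bounded intervals to relatively compact sets, and the whole range of $k_\ve$ lies in the image of the unit ball under $K$. By the Arzel\`a-Ascoli Theorem, the functions $G^0$ thus form a relatively compact subset of $L_1((0,T),Z)$. By \eqref{CG} and linearity, the vectors $C(T)x^0$ form a relatively compact subset of $X$. This proves the first assertion.

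Now let $\ell=\infty$, $y\ge0$, and $w_j:=j\mathbf 1_{(y,y+1/j)}$. The function
$$
\pi_*(T,0,y)=\exp\Big(-\int_y^{\xi_*(T,0,y)}\frac{\mu}{g_*}\,\rd y'\Big)
$$
is continuous in $y$. Hence $U(T)w_j\ge0$ is supported in an interval $Y_j$ whose length tends to zero, and its integral tends to $\pi_*(T,0,y)$. Let $C'$ be any compact operator. By the first part of the proof, the sequence $(C(T)-C')(0,w_j)$ is relatively compact, so the $L_1(Y_j)$-norm of its second component tends to zero. Therefore $\|S(T)-C'\|\ge\pi_*(T,0,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,{\rm(a)} and {\rm(b)}]
Let $\omega>\omega_\ess$. Choose $\tau$ so large that $\|S(\tau)\|_\ess\le q:=e^{\omega\tau}$, and such that $\tau>2\ell/g_0$ if $\ell<\infty$. Put $t_n:=n\tau$, and let $\mathcal O$ consist of all sequences $x_n=x(t_n)$ obtained from small solutions. We claim that \eqref{LY} holds with $S=S(\tau)$.

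Use \eqref{char} with initial time $t_n$ and final time $t_{n+1}$. If $\ell<\infty$, the contribution of $w(t_n)$ vanishes, because all characteristics present at time $t_n$ have left $Y$. If $\ell=\infty$, its norm is at most $(q+o(1))\|w(t_n)\|$ by Lemma~\ref{L:obs} and \eqref{ess}. Using \eqref{lip} we find in both cases
$$
\|w(t_{n+1})\|\le q\|w(t_n)\|+e^{\|\mu\|_\infty\tau}\int_{t_n}^{t_{n+1}}\|F(t)\|\,\rd t+o(\|x^0\|)\,.
$$
By \eqref{weak1},
$$
|p(t_{n+1})|+\int_{t_n}^{t_{n+1}}\|F(t)\|\,\rd t\le(1+\tau\|K\|)\sup_{t\le\tau}\|S(t)\|\ \|S(\tau)^nx^0\|+o(\|x^0\|)\,.
$$
This proves \eqref{LY}, with $c$ independent of $n$.

(a) Take $\omega\in(\omega_0,-\alpha)$ and $\rho=e^{-\alpha\tau}$. Lemma~\ref{L:seq}\,(a) gives the asserted estimate for small solutions at the times $t_n$, and \eqref{lip} extends it to the times in between. If we decrease $\delta$ so that $M\delta<r_0$, then by continuity every solution with $\|x^0\|\le\delta$ is small.

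(b) Take $\max\{0,\omega_\ess\}<\omega<\omega_0$. Choose $\rho\in(e^{\omega\tau},e^{\omega_0\tau})$ such that $S(\tau)$ has no spectrum on the circle of radius $\rho$. The projection $P$ is real and non-zero, has finite rank, and commutes with every $S(t)$. Write $P(0,w)=\int_Y\varphi w\,\rd y$ with $\varphi\in L_\infty(Y,PX)$, and extend $\varphi$ by zero.

We show that $\varphi$ is Lipschitz continuous on $[0,\infty)$. Since $PX$ is finite-dimensional, $\|PS(t)-P\|\le ct$ for $t\le1$. Moreover, $\|C(t)\|\le ct$ by \eqref{bound}, and $|\pi_*(t,0,\cdot)-1|\le ct$. It follows that
$$
\big\|\varphi\big(\xi_*(t,0,\cdot)\big)-\varphi\big\|_{L_\infty(0,\infty)}\le ct\,,\qquad 0\le t\le1\,.
$$
In the variable $\int_0^y\rd y'/g_*(y')$ the flow $\xi_*$ is a translation, so $\varphi$ has a Lipschitz continuous representative.

Now \eqref{weak2} gives $P(x-\bar x)(t_n)=o(\|x^0\|)$, and \eqref{Pdiff} follows from \eqref{weak1}. The non-negative elements of $\R^m\times C_c^\infty(Y)$ span a dense subspace of $X$, so one of them, say $\hat x$, satisfies $P\hat x\ne0$. Lemma~\ref{L:seq}\,(b) with $\Gamma=\|\hat x\|/\|P\hat x\|$ yields the assertion, where we take $\delta\le r_0$.
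\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Lemma~\ref{L:ess} gives $\|S(t)\|_\ess\le\|U(t)\|$. If $\ell<\infty$, then $U(t)=0$ for large $t$. If $\ell=\infty$, then $\|U(t)\|\le ce^{-\mu_0t}$, since all characteristics reach the half-line on which $\mu\ge\mu_0$ within a fixed time. Hence $\omega_\ess<0$, and only finitely many eigenvalues lie to the right of some vertical line in the open left half-plane. By \eqref{omega} we have $\omega_0<0$ in the first case of the corollary and $\omega_0>0$ in the second.
\end{proof}

\subsection{Existence}

We prove Theorem~\ref{T1}\,(c). Let $\mathcal G$ be the set of velocities $\gamma_x(t):=g[z_*+x(t)]$, where $x\in C([0,T],X)$ and $\sup_t\|x(t)\|\le r_0$. For $D\in L_1((0,T),Z)$ let $\mathcal V_\gamma(x^0,D)$ solve \eqref{lin} with $\mu$ replaced by $0$ and with $F=(D_0,D_1,\gamma(\cdot,0)D_2)$. Thus $D_2$ is the boundary value of the density. As in \eqref{bound},
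\begin{equation}\label{Vbound}
\|\mathcal V_\gamma(x^0,D)\|_{C([0,T],X)}\le\|x^0\|+c\,\|D\|_{L_1((0,T),Z)}\,,\qquad\gamma\in\mathcal G\,.
\end{equation}

For fixed $(x^0,D)$, we claim that $\gamma\mapsto\mathcal V_\gamma(x^0,D)$ is continuous from $\mathcal G\subset C([0,T],BC^1(\overline Y))$ to $C([0,T],X)$ and has relatively compact range. By \eqref{Vbound} and density we may assume that $w^0,D_1,D_2$ are continuous, with compact supports in $Y$, $(0,T)\times Y$, and $(0,T)$, respectively. Then $w(t,y)$ is obtained by evaluating and integrating these data along the backward characteristic, with the factors $\exp(-\int\partial_y\gamma\,\rd r)$. The characteristics and their entrance times are equi-Lipschitz in $(t,y)$ and depend continuously on $\gamma$, since $\gamma\ge g_0/2$. The functions $\partial_y\gamma(r,\cdot)$ are uniformly bounded and locally equicontinuous. Hence the functions $w$ are uniformly bounded and equicontinuous, are supported in a common compact subset of $[0,T]\times\overline Y$, and depend continuously on $\gamma$. The claim follows from the Arzel\`a-Ascoli Theorem.

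Let $\|x^0\|\le r_0/2$, and let $\mathbb B$ be the closed ball of radius $r_0$ in $C([0,T],X)$. The map
$$
D(x):=\big(N_0(x),\,N_1(x),\,N_2(x)/g[z_*+x](0)\big)
$$
is Lipschitz continuous for $\|x\|\le r_0$, and $D(0)=0$. If $T$ is small, independently of $x^0$, then $\mathcal K(x):=\mathcal V_{\gamma_x}(x^0,D(x))$ maps $\mathbb B$ continuously into itself. Let $\mathbb A\subset\mathbb B$ have diameter at most $r$, and pick $\tilde x\in\mathbb A$. By \eqref{Vbound}, $\mathcal K(\mathbb A)$ lies within distance $cTr$ of the relatively compact set $\{\mathcal V_\gamma(x^0,D(\tilde x))\,;\,\gamma\in\mathcal G\}$. So $\mathcal K$ multiplies the Kuratowski measure of non-compactness by at most $2cT$, which we may assume to be less than one. By Darbo's theorem \cite[Theorem~9.1]{Dei}, a continuous self-map of a closed, bounded, convex set with this property has a fixed point. This fixed point solves \eqref{dev} on $[0,T]$.

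Finally, let $x$ be a solution on $[0,t^+)$ with $t^+<\infty$ and $\|x(t)\|\le r_0/2$. Its velocity is Lipschitz continuous in $y$ uniformly up to $t^+$, and $F$ is bounded. Hence $x=\mathcal U_\gamma(x^0,F)$ has a limit at $t^+$, from which it can be continued. The proof of Theorem~\ref{T1} is complete.\qed

\section{Proof of Theorem~\ref{T2}}\label{Sec4}

We now assume \eqref{H4} and again write $x=(p,w)=z-z_*$ and $x^0=x(0)$. Lemma~\ref{L:seq} will be applied in the dual space of $E_1$.

\subsection{The Frozen Problem}

For a continuous function $I$ and $s\le t$ define
\begin{equation}\label{Dyson}
\big(\mathbb V_I(s,t)\varphi\big)(y):=\int\pi\,\varphi\big(\eta(t)\big)\,\rd\mathfrak l\,.
\end{equation}

\begin{lemma}\label{L:V}
Let $t-s\le T$. The operator $\mathbb V_I(s,t)$ is positive and has norm at most $c(T)$ on $C^j(\Omega)$ for $j=0,1,2$. With $\delta_I:=\sup_{[s,t]}|I-I_*|$ we have
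\begin{equation}\label{grad}
\|\mathbb V_I(s,t)\varphi\|_{C^1}\le\big(\Lambda(t-s)+c(T)\delta_I\big)\|\nabla\varphi\|_\infty+c(T)\|\varphi\|_\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
For a lineage with $n$ births, $y\mapsto\eta(r)$ is a composition of at most $2n+1$ flow maps and maps $R$. By \eqref{H4} and Gronwall's lemma, each of these has first and second derivatives bounded by $c(T)$, and differs in $C^1$ by at most $c(T)\delta_I$ from its counterpart for $I_*$. The chain and product rules give, with a larger constant,
$$
\|\pi\|_{C^2}+\|D_y\eta(t)\|_{C^1}\le c(T)^{n+1}\,,\qquad |\pi-\pi_*|+\|D_y\eta(t)-D_y\eta_*(t)\|\le c(T)^{n+1}\delta_I\,.
$$
Since $\int c^n\,\rd\mathfrak l=e^{c|\Theta|(t-s)}$, we may differentiate twice under the integral in \eqref{Dyson}. This gives the bounds on $C^j(\Omega)$. Estimate \eqref{grad} follows from
$$
\nabla\big(\mathbb V_I(s,t)\varphi\big)=\int\Big(\pi\,\big(D_y\eta(t)\big)^{\top}\nabla\varphi\big(\eta(t)\big)+\varphi\big(\eta(t)\big)\nabla\pi\Big)\,\rd\mathfrak l
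$$
and the definition of $\Lambda$.
\end{proof}

Formula \eqref{Dyson} is the Dyson-Phillips series for transport and mortality, perturbed by the birth operator, which is bounded on each $C^j(\Omega)$, $j\le2$. Hence, for $\varphi\in C^1(\Omega)$, the function $\varphi_s:=\mathbb V_I(s,t)\varphi$ is continuous in $s$ with values in $C^1(\Omega)$ and solves $\partial_s\varphi_s=-A(I(s))\varphi_s$ in $C(\Omega)$. Likewise, $\mathbb V_*(t):=\mathbb V_{I_*}(0,t)$ is a strongly continuous semigroup on each of these spaces, and
\begin{equation}\label{gen}
\mathbb V_*(t)\varphi-\varphi=\int_0^t\mathbb V_*(s)A(I_*)\varphi\,\rd s\,,\qquad\varphi\in C^1(\Omega)\,.
\end{equation}

We can now verify \eqref{sigma}. Let $\bar\sigma$ denote its right-hand side, and put $\kappa(y):=\max_{|e|=1}e\cdot D_yg(y,I_*)e$. Along a lineage, $\|D_y\eta_*(t)\|\le\exp(\int_0^t\kappa(\eta_*)\,\rd r)\prod_i\|D_yR\|$. Thus $\Lambda(t)\le\|\widetilde{\mathbb V}(t)1\|_\infty$, where $\widetilde{\mathbb V}$ is the positive semigroup on $C(\Omega)$ given by \eqref{Dyson} with the rates $\mu-\kappa$ and $\beta\|D_yR\|$. Its generator maps the constant $1$ to a function bounded above by $\bar\sigma$. Therefore $\partial_t\widetilde{\mathbb V}(t)1\le\bar\sigma\widetilde{\mathbb V}(t)1$, and $\Lambda(t)\le e^{\bar\sigma t}$.

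Well-posedness follows in the usual way (cf.\ \cite{DGHKMT,GLM}). For a prescribed continuous $I$, testing with $\varphi_s$ shows that the linear equation for $u$ has the unique solution $u_I(t)=\mathbb V_I(0,t)^*u(0)\in\mathcal M^+$. Duhamel's formula gives
$$
\big\|\big(\mathbb V_I(0,t)-\mathbb V_{\tilde I}(0,t)\big)\varphi\big\|_\infty\le c(T)\|\varphi\|_{C^1}\int_0^t|I-\tilde I|\,\rd s\,.
$$
Define $v_I$ by integrating $v_I'=h(I)-\int\chi(\cdot,I)\,\rd u_I$. Then $I\mapsto(v_I,\int\psi\,\rd u_I)$ is a contraction on $C([0,T],\R^\nu)$ for an exponentially weighted norm, for any $T$. Its fixed point yields the unique global solution.

\subsection{Estimates in Two Norms}

The deviation $w$ satisfies
$$
\frac{\rd}{\rd t}\int\varphi\,\rd w=\int A(I)\varphi\,\rd w+\int\big(A(I)-A(I_*)\big)\varphi\,\rd u_*\,.
$$
Testing with $\mathbb V_I(\cdot,t)\varphi$ we obtain, for $\varphi\in C^1(\Omega)$,
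\begin{equation}\label{Duh}
\int\varphi\,\rd w(t)=\int\mathbb V_I(s,t)\varphi\,\rd w(s)+\int_s^t\!\!\int\big(A(I(r))-A(I_*)\big)\mathbb V_I(r,t)\varphi\,\rd u_*\,\rd r\,.
\end{equation}
Assumption \eqref{H4} implies
\begin{equation}\label{Adiff}
\big\|\big(A(I)-A(I_*)\big)\varphi\big\|_{C^j}\le c\,|I-I_*|\,\|\varphi\|_{C^{j+1}}\quad(j=0,1)\,,\qquad |I-I_*|\le c\|x\|_{-2}\,,
\end{equation}
as well as $|p'|\le c\|x\|_{-1}$. Since $\|x\|_{-2}\le\|x\|_{-1}$, Gronwall's lemma yields
\begin{equation}\label{lip2}
\sup_{t\le T}\|x(t)\|_{-1}\le c(T)\|x^0\|_{-1}\,.
\end{equation}

The operator $\mathcal B$ in \eqref{calA} is bounded from $E_1$ to $E_2$. Perturbing $\mathcal T_0(t)\Phi:=(a,\mathbb V_*(t)\varphi)$ by $\mathcal B$ gives a semigroup $\mathcal T$ which is strongly continuous on both $E_1$ and $E_2$ and satisfies
\begin{equation}\label{T}
\mathcal T(t)\Phi=\mathcal T_0(t)\Phi+\int_0^t\mathcal T_0(t-s)\mathcal B\,\mathcal T(s)\Phi\,\rd s\,.
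\end{equation}
By \eqref{gen}, its generator on $E_1$ is $\mathcal A$ with domain $\{\Phi\in E_1\,;\,\mathcal A\Phi\in E_1\}\supset E_2$. So the eigenvalues of this generator are those defined in Section~2. We put $S(t):=\mathcal T(t)^*\in\mathcal L(E_1^*)$.

\begin{lemma}\label{L:weak}
For every $T>0$,
$$
\sup_{t\le T}\|x(t)-S(t)x^0\|_{-2}\le c(T)\,\|x^0\|_{-1}^2\,.
$$
\end{lemma}

\begin{proof}
For $\Phi\in E_2$ we have
\begin{align*}
\mathcal F(\Phi,I,u)-\langle\mathcal A\Phi,x\rangle=\ &\mathcal F(\Phi,I,u_*)-\partial_I\mathcal F(\Phi,I_*,u_*)\cdot(I-I_*)\\
&+\int\Big(\big(A(I)-A(I_*)\big)\varphi-a\cdot\big(\chi(\cdot,I)-\chi(\cdot,I_*)\big)\Big)\,\rd w\,.
\end{align*}
Since $\mathcal F(\Phi,I_*,u_*)=0$, Taylor's formula bounds the first line on the right by $c\|\Phi\|_2|I-I_*|^2$. By \eqref{Adiff}, the second line is bounded by $c\|\Phi\|_2|I-I_*|\,\|x\|_{-1}$. Applying this to $\mathcal T(t-s)\Phi$ gives
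$$
\Big|\frac{\rd}{\rd s}\big\langle\mathcal T(t-s)\Phi,x(s)\big\rangle\Big|\le c(T)\|\Phi\|_2\,\|x(s)\|_{-1}^2\,.
$$
Integrate over $[0,t]$ and use \eqref{lip2}.
\end{proof}

To return to the flat norm we split test functions. Let $\zeta$ be a smooth probability density supported in the interior of $\Omega$, and put
$$
(J_\ve\varphi)(y):=\int_\Omega\varphi\big((1-\ve)y+\ve y'\big)\zeta(y')\,\rd y'\,,\qquad0<\ve<1\,.
$$
Then $J_\ve$ is bounded from $C(\Omega)$ to $C^2(\Omega)$. Moreover, $\|\nabla J_\ve\varphi\|_\infty\le\|\nabla\varphi\|_\infty$ and $\|\varphi-J_\ve\varphi\|_\infty\le c\ve\|\nabla\varphi\|_\infty$. So \eqref{grad} implies
\begin{equation}\label{rough}
\|\mathbb V_I(s,s+\tau)(1-J_\ve)\|_{\mathcal L(C^1)}\le2\Lambda(\tau)+c(\tau)(\delta_I+\ve)\,.
\end{equation}

\begin{lemma}\label{L:strong}
The semigroup $\mathcal T$ on $E_1$ satisfies $\omega_\ess\le\sigma$. For each $\omega>\sigma$ there is $\tau>0$ such that the sequences $x_n=x(n\tau)$ satisfy \eqref{LY} in $E_1^*$ with $S=S(\tau)$ and $q=e^{\omega\tau}$.
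\end{lemma}

\begin{proof}
Both $\Phi\mapsto(a,\mathbb V_*(t)J_\ve\varphi)$ and the integral term in \eqref{T} are bounded from $E_1$ to $E_2$, and hence compact on $E_1$. Letting $\ve\to0$ in \eqref{rough} with $I\equiv I_*$ we find $\|\mathcal T(t)\|_\ess\le2\Lambda(t)$. Thus $\omega_\ess\le\sigma$.

Choose first $\tau$ and then $\ve$ such that $2\Lambda(\tau)+c(\tau)\ve\le e^{\omega\tau}=q$, and put $t_n:=n\tau$. Let $\|\varphi\|_{C^1}\le1$. Both $|p(t_{n+1})|$ and $|\int J_\ve\varphi\,\rd w(t_{n+1})|$ are at most $c\|x(t_{n+1})\|_{-2}$. To $(1-J_\ve)\varphi$ we apply \eqref{Duh} on $[t_n,t_{n+1}]$, estimating the first term by \eqref{rough} and the second by \eqref{Adiff}. The result is
$$
\|x(t_{n+1})\|_{-1}\le\big(q+c\,\delta_I\big)\|x(t_n)\|_{-1}+c\sup_{t_n\le t\le t_{n+1}}\|x(t)\|_{-2}\,,
$$
with $c$ independent of $n$. By \eqref{lip2} we have $\delta_I\|x(t_n)\|_{-1}=o(\|x^0\|_{-1})$. By Lemma~\ref{L:weak}, the supremum is at most
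$$
\sup_{t\le\tau}\|S(t)\|\ \|S(\tau)^nx^0\|_{-1}+o(\|x^0\|_{-1})\,.
$$
This is \eqref{LY}.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Well-posedness was shown above. Let $\omega_0$ be the growth bound of $\mathcal T$ on $E_1$, and recall that $S(\tau)$ and $\mathcal T(\tau)$ have the same spectrum.

(a) Since $\omega_\ess\le\sigma<0$, only finitely many eigenvalues lie to the right of some vertical line in the open left half-plane. Hence $\omega_0<0$ by \eqref{omega}. Choose $\max\{\sigma,\omega_0\}<\omega<-\alpha<0$. The assertion follows from Lemma~\ref{L:strong}, Lemma~\ref{L:seq}\,(a) with $\rho=e^{-\alpha\tau}$, and \eqref{lip2}.

(b) Now $\omega_0>\max\{0,\sigma\}$. Choose $\omega$ strictly between these two numbers and $\tau$ as in Lemma~\ref{L:strong}. Choose $\rho\in(e^{\omega\tau},e^{\omega_0\tau})$ such that the circle of radius $\rho$ misses the spectrum of $S(\tau)$. Then $P$ is the adjoint of a non-zero projection of finite rank on $E_1$. To prove \eqref{Pdiff} it therefore suffices to show that
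$$
\big\langle\Phi,x(t_n)-S(t_n)x^0\big\rangle=o(\|x^0\|_{-1})
$$
for each fixed $\Phi\in E_1$. For $\Phi\in E_2$ this is Lemma~\ref{L:weak}. The general case follows from \eqref{lip2} and the density of $E_2$ in $E_1$.

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. The elements $(e_i,0)$ and $(0,\delta_y)$, $y\in\Omega$, separate the points of $E_1$, so one of them, say $\hat x$, satisfies $P\hat x\ne0$. Lemma~\ref{L:seq}\,(b) applies to the initial values $z_*+\ve\hat x\in\R^m\times\mathcal M^+$, with $\Gamma$ independent of $\ve>0$.\qed

\subsection{Proof of Corollary~\ref{C2}}

Let $\xi(t,s,y)$ and $\pi(t,s,y)$ denote the endpoint and the weight of the empty lineage. Let $U_I(t,s)u$ be the image of $\pi(t,s,\cdot)u$ under $\xi(t,s,\cdot)$. Then
$$
u(t)=U_I(t,s)u(s)+B_I(t,s)\,.
$$
Here $B_I(t,s)$ is the image of the measure $b(r)\pi(t,r,y_b)\,\rd r$ on $(s,t)$ under $r\mapsto\xi(t,r,y_b)$, and $b(r):=\iint\beta(\cdot,I(r),\vartheta)\,\rd\vartheta\,\rd u(r)$ is the total birth rate. We write $U_*,B_*$ for these objects at the equilibrium.

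If $I$ is close to $I_*$, then $\mu\ge\mu_0$ for some $\mu_0>0$, and
$$
\partial_r\xi(t,r,y_b)=-g(y_b,I(r))\,\partial_y\xi(t,r,y_b)\neq0\,.
$$
So $B_I$ has a density. The identity $u_*=U_*(t,0)u_*+B_*(t,0)$ shows that the singular part of $u_*$ has mass at most $e^{-\mu_0t}u_*(\Omega)$ for all $t$. Hence $u_*$ has a density as well.

Let $t-s\le1$, and let $\delta_s:=\sup_{r\ge s}\|x(r)\|_{-1}$ tend to zero. Then $b$ and $\pi$ converge uniformly to their equilibrium values. The maps $r\mapsto\xi(t,r,y_b)$ and $y\mapsto\xi(t,s,y)$ converge in $C^1$, with derivatives bounded away from zero. By a change of variables, $B_I-B_*\to0$ in total variation. Approximating the density of $u_*$ in $L_1$ by continuous functions, we also get $(U_I-U_*)u_*\to0$ in total variation. Both limits are uniform for $t-s\le1$. Consequently,
$$
\|w(t)\|_{TV}\le e^{-\mu_0(t-s)}\|w(s)\|_{TV}+\epsilon(\delta_s)\,,\qquad0\le t-s\le1\,,
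$$
with a non-decreasing function $\epsilon$ such that $\epsilon(0+)=0$. Theorem~\ref{T2}\,(a) gives $\delta_s\le Me^{-\alpha s}(|p(0)|+\|w(0)\|_{TV})$ for small initial deviations. Iterating over intervals of length one shows that $|p(t)|+\|w(t)\|_{TV}$ stays small and tends to zero.\qed

\subsection{Proof of Proposition~\ref{P1}}

Let $m=0$ and $\Omega=[-1,1]$, and let $\Theta$ be a single point of mass one. Take $\psi(y)=(1,y^2)$ and
$$
g(y,I)=(2y+I_2)(1-y^2)\,,\qquad\mu=1\,,\qquad\beta=2-I_1\,,\qquad R=0\,.
$$
We cut off $g$ and $\beta$ outside a small neighborhood of $\{1\}\times[0,1]$ in the variable $I$, so that \eqref{H4} holds. Then $u_*=\delta_0$ is an equilibrium with $I_*=(1,0)$, and \eqref{calA} becomes
$$
\mathcal A\varphi=2y(1-y^2)\varphi'-\varphi+\varphi'(0)\,y^2\,.
$$
Suppose that $\mathcal A\varphi=\lambda\varphi$ with $\varphi\in C^1(\Omega)$ and $\re\lambda>-1$. Integration along the flow $\xi_*(t,y)$ of $2y(1-y^2)$ gives
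$$
\varphi(y)=\varphi'(0)\int_0^\infty e^{-(1+\lambda)t}\,\xi_*(t,y)^2\,\rd t\,.
$$
The right-hand side is even in $y$. Thus $\varphi'(0)=0$, and then $\varphi=0$. So all eigenvalues satisfy $\re\lambda\le-1$.

Now let $u(0)=(1-\ve)\delta_0+\ve\delta_1$ with $0<\ve<1$. Near $I_1=1$ we have $I_1'=I_1(1-I_1)$, so $I_1\equiv1$. Hence $0\le I_2\le1$, the cut-off is inactive, and individuals are born at $y=0$ at total rate one. Since $y=1$ is at rest, $I_2\ge\ve e^{-2}$ on $[0,2]$.

Suppose that $I_2\ge\theta$ on $[s,s+2]$ for some $\theta\in(0,1]$. Along a characteristic $\xi$ starting at $0$, the quantity $Q:=\xi/\sqrt{1-\xi^2}$ satisfies
$$
Q'=\frac{2\xi+I_2}{\sqrt{1-\xi^2}}\ge2Q+I_2\,.
$$
Individuals born during $[s,s+1]$ therefore have $Q\ge\theta$ at time $s+2$. From time $s+2+L$ on, where $L:=\frac12\log(1/\theta)$, they have $Q\ge1$, that is, $\xi^2\ge1/2$. Up to time $s+4+L$ their mass is at least $e^{-4-L}$. It follows that
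$$
I_2\ge c_0\sqrt\theta\quad\text{on }[s+2+L,\,s+4+L]\,,\qquad c_0:=\tfrac12e^{-4}\,.
$$
The iterates of $\theta\mapsto c_0\sqrt\theta$ converge to $c_0^2$, so $\limsup_{t\to\infty}I_2(t)\ge c_0^2$ for every $\ve$. On the other hand, $I_2(t)\le2\|u(t)-u_*\|_{-1}$ and $\|u(0)-u_*\|_{TV}=2\ve$. Hence $u_*$ is unstable.\qed

\end{document}
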